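# A short proof of the asymptotic Wegner bound for list colouring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Havet, van den Heuvel, McDiarmid and Reed proved that the square of a $K_{3,k}$-minor-free graph of maximum degree $\Delta$ can be coloured from any lists of size $(\frac32+o(1))\Delta$, with adjacent vertices receiving colours at least $\Delta^{1/4}$ apart. Their proof modifies Kahn's proof of his theorem on the list chromatic index of multigraphs. We give a short proof that uses only Mader's bound on the average degree, Edmonds' matching polytope theorem and Chernoff's inequality. It also gives a power-saving error term, or a separation linear in $\Delta$.

## 1. Introduction

Graphs are finite and simple, and colours are integers. The *square* $G^2$ of a graph $G$ joins all pairs of vertices at distance one or two in $G$. A family of graphs is *nice* if it is minor-closed and omits $K_{3,k}$ for some $k$. The planar graphs form a nice family, as do the graphs on any fixed surface.

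### Previous results

Wegner [12] conjectured that $\chi(G^2)\le\lfloor\frac32\Delta\rfloor+1$ for planar graphs of maximum degree $\Delta\ge8$, and showed that this would be tight. Molloy and Salavatipour [11] proved the bound $\lceil\frac53\Delta\rceil+78$. Havet, van den Heuvel, McDiarmid and Reed proved the conjecture asymptotically, in the following strong form.

**Theorem 1** ([7, Theorem 1.5]). *Let $\mathcal F$ be a nice family, let $\varepsilon>0$, and let $\Delta$ be sufficiently large. Let $G\in\mathcal F$ have maximum degree at most $\Delta$, and give every vertex a list of at least $(\frac32+\varepsilon)\Delta$ colours. Then $G^2$ has a proper colouring from these lists in which the colours of vertices adjacent in $G$ differ by at least $\Delta^{1/4}$.*

The proof in [7] reduces the problem to list edge-colouring a multigraph under side constraints. It then goes inside Kahn's iterative argument [8] and modifies it. This involves hard-core distributions, the Local Lemma and Talagrand's inequality. Amini, Esperet and van den Heuvel [3] generalised the list colouring bound for graphs on surfaces, again relying on Kahn's work. The 2026 version of Cranston's survey [4] still refers to the original proof, and calls it "long and technical".

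A recent preprint [13] announces a proof of Wegner's conjecture for sufficiently large $\Delta$. I have not been able to consult its text. That conjecture concerns ordinary colourings of planar graphs, so its statement does not cover the lists, the nice families or the separation in Theorem 1.

### What is new

We prove Theorem 1 without Kahn's theorem or any of the machinery just mentioned. The proof gives a stronger statement.

**Theorem 2.** *For every positive integer $k$ there is a constant $K\ge4$ such that the following holds for all real $t\ge K$ and $\Delta\ge t^K$. Let $G$ be a $K_{3,k}$-minor-free graph of maximum degree at most $\Delta$, and give every vertex $v$ a list $L(v)$ of at least $(\frac32+\frac Kt)\Delta$ colours. Then $G^2$ has a proper colouring from these lists in which the colours of vertices adjacent in $G$ differ by at least $\Delta/t^3$.*

Taking $t=\max\{K,K/\varepsilon\}$ gives Theorem 1, with the separation $\Delta^{1/4}$ improved to $\delta\Delta$ for some $\delta=\delta(k,\varepsilon)>0$. This order of magnitude is best possible, since all lists may be the same interval. Taking $t=\Delta^{1/K}$ instead shows that lists of size $\frac32\Delta+K\Delta^{1-1/K}$ suffice for large $\Delta$. Section 4, which is not needed for Theorem 1, improves this error term to $O(\Delta^{3/4})$ and extends the colouring theorem of [3] to nice families. To my knowledge these strengthenings are new.

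**The idea.** As in [7], almost all vertices of a minimal counterexample behave like edges of a multigraph on the vertices of high degree. The underlying simple graph of this multigraph is a minor of $G$, so it is sparse. Hence almost all the edges lie in very large *bundles* of parallel edges, and no general edge-colouring theorem is needed. We give each colour, independently, to a random matching of bundles. By Chernoff's inequality, every member of a bundle keeps slightly more colours than the size of its bundle. A greedy colouring then meets all the constraints at once.

A second simplification is that we work on a *minimal* dense set of high-degree vertices. Edmonds' conditions then follow in a few lines. This replaces the deletion process of [7, Section 4] and the case analysis of [7, Lemma 5.8].

**Credit.** Removable vertices, the passage to a multigraph, the use of the matching polytope and Lemma 3 come from [7]. Inequality (4) plays the role of the density conditions in [3, 7]. Distributing colours at random according to a fractional colouring is a classical idea; see Alon, Tuza and Voigt [2]. Lemma 4 uses the clustering method of Czygrinow, Hańćkowiak and Wawrzyniak [5], with coin tosses as in [9].

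## 2. Preliminaries

We use three classical facts.

**Mader's theorem** [10]. There is an integer $d=d(k)\ge2$ such that every $K_{3,k}$-minor-free graph has average degree at most $d$. Consequently, the vertices of such a graph can be ordered so that each has at most $d$ earlier neighbours.

**Edmonds' theorem** [6]. Let $H$ be a graph with a number $x_e\ge0$ on each edge. Suppose that $\sum_{e\ni u}x_e\le1$ for every vertex $u$, and that $\sum_{e\subseteq X}x_e\le\frac12(|X|-1)$ for every vertex set $X$ of odd size at least $3$. Then there is a random matching $M$ of $H$ with $\Pr(e\in M)=x_e$ for every edge $e$.

**Chernoff's inequality.** If $Y$ is binomial with mean $\mu$ and $0<\eta<1$, then $\Pr(Y\le(1-\eta)\mu)\le\exp(-\eta^2\mu/2)$.

The next two lemmas are known consequences of Mader's theorem. We include their proofs.

**Lemma 3.** *Let $G$ be $K_{3,k}$-minor-free and let $S\subseteq V(G)$. Then at most $\frac12kd^2|S|$ vertices outside $S$ have three or more neighbours in $S$.*

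*Proof.* Start with the edgeless graph $J$ on $S$, and consider the vertices in question one at a time. If the current vertex has two neighbours in $S$ that are not yet adjacent in $J$, join one such pair. The final graph $J$ is a minor of $G$, so it has at most $\frac d2|S|$ edges and at most $\binom d2|S|$ triangles.

A vertex that added no edge is adjacent to all three vertices of some triangle of $J$. Any three vertices have at most $k-1$ common neighbours in $G$. So the total is at most $\big(\frac d2+(k-1)\binom d2\big)|S|\le\frac12kd^2|S|$. ∎

**Lemma 4.** *Let $t\ge3$, and let $\Gamma$ be a $K_{3,k}$-minor-free graph with maximum degree at most $t$ and non-negative edge weights. One can delete edges carrying at most a $1/t$ fraction of the total weight so that every remaining component has at most $\exp(t^{6d})$ vertices.*

*Proof.* We maintain a partition of $V(\Gamma)$ into connected *clusters*, starting with singletons. Contracting the clusters gives a minor of $\Gamma$, so they can be ordered with each adjacent to at most $d$ earlier ones.

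In one round, every cluster tosses a fair coin and picks one of its earlier neighbours uniformly at random, if it has any. All these choices are independent. A cluster showing heads merges into the cluster it picked, provided that one shows tails. Thus any two adjacent clusters merge with probability at least $1/(4d)$. The merges form stars, so if all clusters have diameter at most $h-1$ before a round, they have diameter at most $3h-1$ after it.

Perform $r=\lceil4d\ln t\rceil$ rounds. Each edge now joins different clusters with probability at most $(1-\frac1{4d})^r\le1/t$. Choose an outcome in which such edges carry at most a $1/t$ fraction of the weight, and delete them. Each cluster has diameter less than $3^r\le3t^{4d\ln3}\le t^{5d}$, and so has at most $t^{3^r}\le\exp(t^{6d})$ vertices. ∎

## 3. Proof of Theorem 2

Set
$$c=kd^3+d^2+1,\qquad K=2cd+12,\qquad p=\Delta/t^3,\qquad s=cd\,\Delta/t .$$
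Since $t\ge K$ and $\Delta\ge t^4$, we have $p\ge t$, $\ 2t<\Delta$ and $s\le\Delta/2$.

For fixed $k,t,\Delta$, let $G$ be a counterexample with as few vertices as possible. We may assume that its lists are finite. Write $V=V(G)$ and $n=|V|$. The notation $N(u)$ and $\deg u$ always refers to $G$. A colouring of a subset of $V$ from the lists is *valid* if adjacent vertices get colours differing by at least $p$, and vertices at distance two in $G$ get different colours. Thus $V$ has no valid colouring.

Call a vertex *small* if its degree is at most $t$, and *big* otherwise. A small vertex with at most two big neighbours is *removable*. A vertex of degree at least $\Delta/2$ is a *hub*. Every hub is big. Let $W$ be the set of hubs.

### Step 1. Removable vertices

Let $y$ be a removable vertex.

**(a)** *The set $V\setminus\{y\}$ has a valid colouring.*

If $y$ is isolated, apply minimality to $G-y$. Otherwise contract $y$ into a neighbour $w$, choosing $w$ small if $\deg y\ge3$. The new degree of $w$ is at most $\deg w+\deg y-2\le\Delta$, and no other degree increases. By minimality, the contracted graph can be coloured as in the theorem, with every remaining vertex keeping its list. Contraction does not increase distances, so this colouring is valid in $G$.

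**(b)** Suppose we wish to extend a valid partial colouring to $y$. A colour can be forbidden at $y$ for two reasons:

- *Type I:* it differs by less than $p$ from the colour of a neighbour of $y$, or it appears on a vertex sharing a small neighbour with $y$.
- *Type II:* it appears on a vertex sharing a big neighbour with $y$.

The number of colours of type I is at most
$$t(2p+1)+t(t-1)\le3tp=3\Delta/t^2. \tag{1}$$

**(c)** *The vertex $y$ has exactly two big neighbours, and both are hubs.*

Otherwise the degrees of its big neighbours sum to less than $\frac32\Delta$. Then fewer than $\frac32\Delta+3\Delta/t^2\le|L(y)|$ colours are forbidden at $y$, and the colouring in (a) extends to $V$, a contradiction.

### Step 2. Almost all vertices lie in large bundles

For distinct hubs $u,v$, the *bundle* $B_{uv}$ is the set of removable vertices adjacent to both. By (c), every removable vertex lies in exactly one bundle. Form a graph on $W$ with an edge $uv$ of weight $m_{uv}=|B_{uv}|$ for each non-empty bundle. This graph is a minor of $G$, and its total weight is at most $n$. Since $|W|\le2dn/\Delta$, it has at most $d^2n/\Delta$ edges.

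Delete all edges of weight less than $\Delta/t$. Their total weight is at most $d^2n/t$. The bundles at a hub are disjoint subsets of its neighbourhood, so the remaining graph has maximum degree at most $t$. Apply Lemma 4 to it, deleting further edges of total weight at most $n/t$. We obtain a graph $\Gamma$ on $W$ in which

- every edge has weight at least $\Delta/t$, and
- every component has at most $\exp(t^{6d})$ vertices.

Let $Z$ be the set of vertices of $G$ that lie in no bundle $B_e$ with $e\in E(\Gamma)$. There are at most $dn/t$ big vertices. By Lemma 3, at most $(1+\frac12kd^2)dn/t\le kd^3n/t$ vertices are not removable. Therefore
$$|Z|\le(kd^3+d^2+1)\,n/t=cn/t<n/2 .$$

For $X\subseteq W$, let $m(X)$ be the total weight of the edges of $\Gamma[X]$. Every vertex outside $Z$ has exactly two neighbours in $W$, so $\Delta|W|\ge2m(W)=2(n-|Z|)>n$. Since $W\subseteq Z$, Mader's theorem applied to $G[Z]$ gives
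$$\sum_{u\in W}\deg u-2m(W)=\sum_{u\in W}|N(u)\cap Z|\le d|Z|\le\frac{cdn}t<s|W|. \tag{2}$$

### Step 3. A random matching of bundles

Call a set $X\subseteq W$ *dense* if
$$2m(X)>\sum_{u\in X}(\deg u-s). \tag{3}$$
By (2), $W$ is dense. Let $U$ be an inclusion-minimal dense set, and put $H=\Gamma[U]$. Hubs have degree at least $\Delta/2\ge s$, so $H$ has an edge. Both sides of (3) are additive over the components of $H$, so minimality implies that $H$ is connected. In particular, $|U|\le\exp(t^{6d})$.

From now on, sums over edges are over edges of $H$. Put
$$R=\bigcup_{e\in E(H)}B_e,\qquad a(u)=|N(u)\setminus R|\quad(u\in U),\qquad D=\Delta+s .$$
Then $\sum_{e\ni u}m_e=\deg u-a(u)$ for every $u\in U$.

Let $X\subseteq U$ be non-empty. The set $U$ is dense and $U\setminus X$ is not, so
$$2\big(m(U)-m(U\setminus X)\big)>\sum_{u\in X}(\deg u-s).$$
Here $m(U)-m(U\setminus X)$ is the weight of the edges of $H$ that meet $X$, which equals $\sum_{u\in X}(\deg u-a(u))-m(X)$. Substituting and rearranging gives
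$$m(X)+\sum_{u\in X}a(u)\ \le\ \frac12\sum_{u\in X}(\deg u+s)\ \le\ \frac D2\,|X|. \tag{4}$$

For each edge $uv$ of $H$, define
$$\ell_{uv}=\tfrac32D-a(u)-a(v),\qquad x_{uv}=m_{uv}/\ell_{uv}.$$
We check Edmonds' conditions for $x$. By (4) for singletons, $a(v)\le D/2$ for all $v\in U$. Hence $\ell_{uv}\ge D-a(u)>0$, and
$$\sum_{e\ni u}x_e\le\frac{\deg u-a(u)}{D-a(u)}\le1. \tag{5}$$
Next, sum the identity $\frac32D\,x_{uv}=m_{uv}+(a(u)+a(v))\,x_{uv}$ over the edges inside a set $X\subseteq U$. By (5) and (4),
$$\frac32D\sum_{e\subseteq X}x_e\ \le\ m(X)+\sum_{u\in X}a(u)\ \le\ \frac D2\,|X| .$$
Thus $\sum_{e\subseteq X}x_e\le|X|/3$, which is at most $\frac12(|X|-1)$ when $|X|\ge3$. By Edmonds' theorem, there is a random matching $M$ of $H$ with $\Pr(e\in M)=m_e/\ell_e$ for every edge $e$.

### Step 4. The colouring

The set $R$ is non-empty and consists of removable vertices. By (a), we can fix a valid colouring of $V\setminus R$. We extend it to $R$.

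For $uv\in E(H)$ and $y\in B_{uv}$, obtain $L'(y)$ from $L(y)$ by deleting the colours that appear on $(N(u)\cup N(v))\setminus R$. This deletes at most $a(u)+a(v)$ colours. Since $D\le\frac32\Delta$,
$$\Big(1+\frac5t\Big)\frac32D=\frac32\Delta+\frac32s+\frac{15D}{2t}\le\Big(\frac32+\frac Kt\Big)\Delta\le|L(y)| .$$
It follows that $|L'(y)|\ge(1+5/t)\,\ell_{uv}$.

For each colour $\gamma$, take an independent copy $M_\gamma$ of $M$. For $uv\in E(H)$ and $y\in B_{uv}$, put
$$L''(y)=\{\gamma\in L'(y):uv\in M_\gamma\}.$$
The size of $L''(y)$ is binomial, with mean at least $(1+5/t)\,m_{uv}\ge\Delta/t$. By Chernoff's inequality with $\eta=1/t$, with probability at least $1-\exp(-\Delta/(2t^3))$ we have
$$|L''(y)|\ \ge\ \Big(1-\frac1t\Big)\Big(1+\frac5t\Big)m_{uv}\ \ge\ \Big(1+\frac3t\Big)m_{uv}\ \ge\ m_{uv}+\frac{3\Delta}{t^2}. \tag{6}$$
We have $|R|\le\Delta|U|$. Also $\sqrt\Delta\ge t^{6d}\ge4t^3$, because $\Delta\ge t^K$ and $K\ge12d$. Hence
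$$\ln|R|\le\ln\Delta+t^{6d}<2\sqrt\Delta\le\Delta/(2t^3). \tag{7}$$
By the union bound, we can fix the matchings $M_\gamma$ so that (6) holds for every $y\in R$.

Now colour the vertices of $R$ one at a time from the lists $L''$. When we reach $y\in B_{uv}$, a colour of type II appears on some vertex $z\in N(u)\cup N(v)$. There are three cases.

- If $z\notin R$, its colour is not in $L'(y)$.
- If $z\in R\setminus B_{uv}$, then $z\in B_e$ for an edge $e\ne uv$ of $H$ that shares an end with $uv$. The colour $\gamma$ of $z$ satisfies $e\in M_\gamma$. Since $M_\gamma$ is a matching, $uv\notin M_\gamma$, so $\gamma\notin L''(y)$.
- Otherwise $z$ is one of the other $m_{uv}-1$ vertices of $B_{uv}$.

Together with (1), this shows that at most $m_{uv}-1+3\Delta/t^2$ colours of $L''(y)$ are forbidden. By (6), a colour is available for $y$. We obtain a valid colouring of $V$, a contradiction. This proves Theorem 2, and hence Theorem 1. ∎

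## 4. Two by-products

### A better error term

**Proposition 5.** *In Theorem 1, lists of size at least $\frac32\Delta+K\Delta^{3/4}$ suffice, where $K$ depends only on $\mathcal F$.*

*Proof.* Run Section 3 with $t=\Delta^{1/4}$. Apart from (7), the argument used only $t\ge K$ and $\Delta\ge t^4$.

Replace Lemma 4 by the following form of the separator theorem of Alon, Seymour and Thomas [1]: for every $q\ge1$, a $K_h$-minor-free graph on $w$ vertices has a set of $O_h(w/\sqrt q)$ vertices whose removal leaves components of at most $q$ vertices.

In Step 2, with $h=k+3$, this gives a set of at most $|W|/(2dt)$ hubs whose removal leaves components of $O_k(t^2)$ vertices. Delete all edges at these hubs. Their total weight is at most $\Delta|W|/(2dt)\le n/t$, as Step 2 requires. Now $|R|\le\Delta|U|=O_k(t^6)$. So for large $\Delta$ we have $\ln|R|<t/2=\Delta/(2t^3)$, which replaces (7). The separation obtained is $\Delta/t^3=\Delta^{1/4}$. ∎

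### Σ-colourings

Following [3], suppose that each vertex $v$ is given a set $\Sigma(v)\subseteq N(v)$. A *$\Sigma$-colouring* is a proper colouring of $G$ in which the vertices of each $\Sigma(v)$ receive distinct colours. This notion includes both colourings of squares and cyclic colourings of embedded graphs.

**Proposition 6.** *Theorem 2 holds for $\Sigma$-colourings in place of proper colourings of $G^2$, with the bound on the maximum degree replaced by $|\Sigma(v)|\le\Delta$ for all $v$.*

*Proof.* In the definition of a valid colouring, replace the distance-two condition by the condition on the sets $\Sigma(v)$. Define small, big and removable vertices by their degrees in $G$, as before.

To prove (a), first delete $y$ from every set $\Sigma(v)$. If $y$ has a small neighbour $w$, contract $y$ into $w$ and let $\Sigma(w)$ be the whole new neighbourhood of $w$, which has at most $2t$ vertices. Otherwise $\deg y\le2$; delete $y$, and join its neighbours if there are two. In both cases we get a smaller instance on a minor of $G$, whose constraints imply all the original constraints on $V\setminus\{y\}$.

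In the rest of the proof, for each big vertex $u$, read $\Sigma(u)$ for $N(u)$ and $|\Sigma(u)|$ for $\deg u$. Thus a hub is a vertex with $|\Sigma(u)|\ge\Delta/2$, and a colour is of type II at $y$ if it appears on a set $\Sigma(u)\ni y$ with $u$ big. The argument for (c) shows that every removable vertex has two big neighbours $u,v$, both hubs, and lies in $\Sigma(u)\cap\Sigma(v)$. Steps 2–4 then apply unchanged. ∎

For graphs on a fixed surface, this recovers the main colouring theorem of Amini, Esperet and van den Heuvel [3]. They suggested in [3, Section 5] that $\frac32$ should also be the right constant for $K_{3,k}$-minor-free graphs. Proposition 6 confirms this asymptotically.

## References

1. N. Alon, P. Seymour and R. Thomas, A separator theorem for graphs with an excluded minor and its applications, *Proc. 22nd ACM Symposium on Theory of Computing* (1990), 293–299.
2. N. Alon, Zs. Tuza and M. Voigt, Choosability and fractional chromatic numbers, *Discrete Math.* 165/166 (1997), 31–38.
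3. O. Amini, L. Esperet and J. van den Heuvel, A unified approach to distance-two colouring of graphs on surfaces, *Combinatorica* 33 (2013), 253–296.
4. D. W. Cranston, Coloring, list coloring, and painting squares of graphs (and other related problems), *Electron. J. Combin.*, Dynamic Survey DS25, version 2 (2026).
5. A. Czygrinow, M. Hańćkowiak and W. Wawrzyniak, Fast distributed approximations in planar graphs, *Proc. DISC 2008*, Lecture Notes in Comput. Sci. 5218, 78–92.
6. J. Edmonds, Maximum matching and a polyhedron with 0,1-vertices, *J. Res. Nat. Bur. Standards Sect. B* 69B (1965), 125–130.
7. F. Havet, J. van den Heuvel, C. McDiarmid and B. Reed, List colouring squares of planar graphs, arXiv:0807.3233 (2008, revised 2017).
8. J. Kahn, Asymptotics of the list-chromatic index for multigraphs, *Random Structures Algorithms* 17 (2000), 117–156.
9. R. Levi and D. Ron, A quasi-polynomial time partition oracle for graphs with an excluded minor, arXiv:1302.3417 (2013).
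10. W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, *Math. Ann.* 174 (1967), 265–268.
11. M. Molloy and M. R. Salavatipour, A bound on the chromatic number of the square of a planar graph, *J. Combin. Theory Ser. B* 94 (2005), 189–213.
12. G. Wegner, Graphs with given diameter and a coloring problem, Technical Report, University of Dortmund, 1977.
13. *A proof of Wegner's conjecture for sufficiently large maximum degree*, preprint, arXiv:2612.15150 (2026).
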